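\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\scri}{\mathscr{I}^+}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Test}{\mathscr{S}}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\title{\textbf{Black hole thermodynamics in the Unruh vacuum:\\ Exact modular Hamiltonian and dual Generalized Second Law at null infinity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
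An observer at future null infinity sees an evaporating black hole through its greybody factors, so that the Unruh vacuum appears stationary but not thermal. Rignon-Bret and Vilatte proposed a dual generalized second law for this state on the basis of an effective modular Hamiltonian, and left open its derivation from the algebra of observables above a cut. In this work we solve this problem for a free massless scalar field. For a Schwarzschild black hole we obtain the modular Hamiltonian in closed form from a Wiener--Hopf factorization of the Hawking spectrum. We deduce an exact second law for a dense set of states, not necessarily Gaussian, in which the entropy is a regulator-independent limit of von Neumann entropy differences. No slow variation of the flux is assumed. We then show that the effective modular Hamiltonian is not the true one, and that arbitrarily weak coherent states violate the inequality built on it. The true modular energy of a pulse approaches its grand potential with a tail $\tau^{-2}\ln^3\tau$ in the delay $\tau$ between the cut and the pulse, whose coefficient we compute. As a consequence, the grand potential law holds for streams of wave packets up to a bounded edge term. The exact law extends to arbitrary cuts and to the Kerr black hole, where the edge term is sublinear in the elapsed time.
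\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Few ideas have shaped research on quantum gravity as much as the assignment of an entropy and a temperature to a black hole \cite{Bekenstein,Hawking,Unruh}. Its consistency rests on the generalized second law (GSL), which requires
\be
\Delta\Big(\frac{A}{4G}+S_{\rm out}\Big)\geq 0
\ee
between two cuts of the horizon, $A$ being their area and $S_{\rm out}$ the entropy of the exterior fields. Building on work of Casini \cite{Casini}, Wall \cite{Wall} reduced this inequality to the monotonicity of the relative entropy. Such a proof needs a stationary reference state and an expression for its modular Hamiltonian above a cut. On a Killing horizon the Hartle--Hawking state supplies both, because its modular flow is a boost.

This strategy has recently been carried over to future null infinity $\scri$, where the Bondi mass $M$ takes the place of the area \cite{ARB24,RBV1,RBV2}. The reference state for an evaporating black hole is the Unruh vacuum, whose spectrum at $\scri$ is distorted by the potential barrier. Rignon-Bret \cite{ARB24} encoded the distortion in chemical potentials $\mu_{\om lm}$. Rignon-Bret and Vilatte \cite{RBV2} then argued for the dual GSL
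\be \label{RVlaw}
\Delta M-\Om_H\Delta J-\sum_{lm}\int_0^\infty\mu_{\om lm}\,\Delta n_{\om lm}\,\dd\om-T_H\Delta S\leq0
\ee
between two cuts of $\scri$, where $J$ is the angular momentum and $n_{\om lm}$ the spectral density of particles. Their argument transports the modular Hamiltonian of the past horizon through the barrier, one frequency at a time. They stress that this is an effective description. Computing the modular Hamiltonian on the algebra above a cut, and deriving the second law from it, is stated as an open problem in Section 5.2 of \cite{RBV2}.

The obstacle is the lack of symmetry. The modular Hamiltonian of a null half-line is known in the vacuum \cite{Wall,MTW,DMMR} and in thermal states \cite{BY,BCD}, including states with one temperature per angular momentum \cite{RBV1}. In all these cases a change of null coordinate makes the state M\"obius invariant, and this device is lost once the temperature depends on the frequency. General formulas express the modular Hamiltonian of a Gaussian state, and the relative entropy of its coherent excitations, as functions of the restricted two-point function \cite{Longo,CGP,BCD,Frob}. They leave a resolvent to be computed. This has been done for various regions in vacuum or thermal states, often through a Riemann--Hilbert problem \cite{CH,KVW,ACHP,AF}.

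Our first aim is to solve the problem posed in \cite{RBV2}. We write the modular energy as an average of classical variational problems, in the spirit of the formulas of Pusz--Woronowicz and Kosaki \cite{PW,Kosaki}. Each of them is a prediction problem for a stationary signal, and is solved by the spectral factorization of Wiener and Kolmogorov \cite{Wiener,Kailath}. For a Schwarzschild black hole, the one-sided modular Hamiltonian above the cut $u=a$ turns out to be
\be \label{Kintro}
K_a=\sum_{lm}\int_a^\infty\dd u\int_0^1\dd t\;:\!\Pi_{t,lm}(u)^\dagger\,\Pi_{t,lm}(u)\!:\,,
\ee
where $\Pi_{t,lm}$ is the momentum $\p_u\phi_{lm}$ passed through an explicit filter which only involves times later than $u$. We also prove that the entropy appearing in the resulting second law is the limit of ordinary entropy differences, along any exhaustion of the algebra by finitely many modes. In \cite{RBV2} it is instead defined through the relative entropy. A comparable limit was obtained with a crossed product regulator in \cite{KLRSS}.

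Our second aim is to determine in what sense \eqref{RVlaw} is true. With the number operators used in \cite{RBV2}, it fails for some smooth coherent states of arbitrarily small amplitude. The grand potential does emerge far from the cut, but slowly. For a pulse $\varphi(u)$ of angular momentum $l$ arriving a time $\tau$ after the cut, the modular energy falls short of its limit by
\be \label{tailintro}
\bigg[\frac{(2l+1)^3}{24\pi^3}\Big(\int\varphi\,\dd u\Big)^2+o(1)\bigg]\frac{\ln^3(\kappa\tau)}{\tau^2}\,,
\ee
whereas a thermal state gives a deficit of order $e^{-\kappa\tau}$. Since \eqref{tailintro} is integrable in $\tau$, we recover \eqref{RVlaw} for streams of wave packets, up to an error bounded uniformly in the two cuts.

\vspace{0.3cm}

The plan is the following. Section \ref{sec:setup} describes the Unruh vacuum at $\scri$ and lists the known facts that we use. In Section \ref{sec:modular} we compute the modular Hamiltonian and check it against the Minkowski and Hartle--Hawking results. Section \ref{sec:GSL} constructs the entropy and proves the dual GSL.

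Section \ref{sec:grand} compares the exact law with \eqref{RVlaw}, the proof of \eqref{tailintro} being deferred to Appendix \ref{app:tail}. Section \ref{sec:Kerr} treats the Kerr black hole and non-spherical cuts. We set $\hbar=c=k_B=1$, and we write $T_H=\beta_H^{-1}=\kappa/2\pi$ for the Hawking temperature.

\section{The Unruh vacuum at null infinity}
\label{sec:setup}

In this Section we introduce the algebras and the reference state. The background is a fixed Schwarzschild or subextremal Kerr black hole, with horizon angular velocity $\Om_H$.

\subsection{Observables and Hawking spectrum}

On $\scri=\R\times S^2$, with retarded time $u$, the massless scalar field reads
\be
\phi(u,x)=\sum_{lm}\int_0^\infty\frac{\dd\om}{\sqrt{4\pi\om}}\Big(Y_{\om lm}(x)\,a_{\om lm}\,e^{-i\om u}+\text{h.c.}\Big).
\ee
The $Y_{\om lm}$ are the orthonormal spheroidal harmonics. For Schwarzschild we take real spherical harmonics $Y_{lm}$, which do not depend on $\om$. We smear the momentum $\Pi=\p_u\phi$ with real smooth functions of compact support, and we extend $\Pi(f)=\int\Pi f\,\dd u\,\dd^2x$ linearly to complex $f$. Then
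\be \label{ccr}
[\Pi(f),\Pi(g)]=\frac i2\int f\,\p_ug\;\dd u\,\dd^2x\,.
\ee
Our Fourier transform is $\hat f(\om)=\int e^{i\om u}f\,\dd u$, with values in $L^2(S^2)$. A function of $\om$ acts on functions of $u$ as a Fourier multiplier.

The restriction $\om_U$ of the Unruh vacuum to $\scri$ is the centered quasifree state with $\om_U(aa)=0$ and uncorrelated occupation numbers \cite{Hawking,Unruh,Page}
\be \label{nu}
\nu_{\om lm}=\frac{\Gamma_{\om lm}}{e^{\beta_H(\om-m\Om_H)}-1}\,,
\ee
where the $\Gamma_{\om lm}$ are the greybody factors. The chemical potentials of \cite{ARB24,RBV2} are defined by
\be \label{eps}
\ve_{\om lm}:=\ln\big(1+\nu_{\om lm}^{-1}\big)=\beta_H\big(\om-m\Om_H-\mu_{\om lm}\big).
\ee
For Schwarzschild, $0<\Gamma_{\om lm}\leq1$ gives $\om\nu_{\om lm}\leq T_H$ and $\mu_{\om lm}\leq0$. For Kerr we assume, as in \cite{RBV2}, that the Hawking luminosity is finite,
\be \label{lum}
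\sum_{lm}\int_0^\infty\om\,\nu_{\om lm}\,\dd\om<\infty\,.
\ee

We work in the GNS representation of $\om_U$, with vacuum vector $\Om_U$, and we call $\A$ the von Neumann algebra generated by the $e^{i\Pi(f)}$. Since \eqref{nu} is positive almost everywhere, $\Om_U$ is separating for $\A$ \cite{AW}. A \emph{cut} is a continuous function $\gamma$ on $S^2$. We denote by $\D_\gamma$ the region $u>\gamma(x)$, by $\Test_\gamma$ the real test functions supported in it, and by $\A_\gamma\subset\A$ the algebra that they generate. A constant cut $u=a$ carries the label $a$.

\subsubsection*{A family of inner products}

Our main tool interpolates between the two orderings of the two-point function. For $0\leq t\leq1$ and complex test functions, set
\be \label{inner}
(f,g)_t:=t\,\om_U\big(\Pi(f)^\dagger\Pi(g)\big)+(1-t)\,\om_U\big(\Pi(g)\Pi(f)^\dagger\big)=\int_\R\frac{\dd\om}{4\pi}\,\big\langle\hat f,w_t\,\hat g\big\rangle_{L^2(S^2)}\,.
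\ee
The second equality follows from the mode expansion, with
\be \label{wt}
w_t(\om)=\om\big(\nu(\om)+t\big),\qquad w_t(-\om)=\om\big(\bar\nu(\om)+1-t\big),\qquad\om>0\,.
\ee
Here $\nu(\om)$ is the operator with eigenvectors $Y_{\om lm}$ and eigenvalues \eqref{nu}, and $\bar\nu(\om)$ is its complex conjugate. In both backgrounds
\be \label{tempered}
\int_\R\frac{\|w_t(\om)\|}{(1+\om^2)^2}\,\dd\om<\infty\,,
\ee
so that \eqref{inner} is finite. The norms associated with the values $0<t<1$ are all equivalent.

\subsubsection*{Wave profiles}

A real classical momentum $\xi(u,x)$ defines the linear functional $\xi(f)=\int\xi f\,\dd u\,\dd^2x$. It carries a spectral density of particles $n_{\om lm}[\xi]=|\langle Y_{\om lm},\hat\xi(\om)\rangle|^2/\pi\om$. We call $\xi$ a \emph{profile} if $\hat\xi$ is a function for which
\be \label{kfull}
k[\xi]:=\sum_{lm}\int_0^\infty\ve_{\om lm}\,n_{\om lm}[\xi]\,\dd\om
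\ee
is finite. By \eqref{eps}, $T_Hk[\xi]$ is the combination of energy, angular momentum and particle numbers which enters the grand potential of \cite{ARB24}. Since $\int_0^1(\nu+t)^{-1}\dd t=\ln(1+\nu^{-1})$, we also have
\be \label{kfull2}
k[\xi]=\int_0^1\dd t\int_\R\frac{\dd\om}{2\pi}\,\big\langle\hat\xi,w_t^{-1}\hat\xi\big\rangle\,.
\ee

\subsection{The Schwarzschild greybody factors}

For Schwarzschild, $\Gamma_{\om lm}=4\om^2/|{\rm Wr}_l(\om)|^2$, where ${\rm Wr}_l$ is the Wronskian of the two Jost solutions of the Regge--Wheeler equation. It is smooth and does not vanish for $\om>0$. We use its asymptotics as established by Donninger, Schlag and Soffer \cite{DSS}, and by Donninger and Schlag \cite{DS} for $l=0$. There are constants $c_l\neq0$ and $\alpha>0$ such that
\be
{\rm Wr}_l=c_l\,\om^{-l}\big(1+O(\om^\alpha)\big)\quad(\om\to0),\qquad{\rm Wr}_l=2i\om\big(1+O(\om^{-1})\big)\quad(\om\to\infty),
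\ee
and the error terms keep their order when $\vt:=\om\p_\om$ is applied to them up to three times. Hence, at fixed $l$ and in units where $\beta_H=1$, the function $\nu(\om)=\nu_{\om lm}$ obeys
\be \label{grey}
C^{-1}\leq\frac{\nu(\om)}{\min(\om,1)^{2l+1}\,e^{-\om}}\leq C\,,\qquad|\vt^j\nu(\om)|\leq C(1+\om)^j\,\nu(\om)\quad(j\leq3)\,.
\ee
In particular $\nu$ is bounded, and $\ve_{\om lm}$ diverges logarithmically as $\om\to0$.

\section{The modular Hamiltonian above a cut}
\label{sec:modular}

In this Section we reduce the modular Hamiltonian to a variational problem, for any cut and in either background. We then solve this problem for the spherical cuts of a Schwarzschild black hole.

\subsection{A variational formula}
\label{subsec:var}

Let $E$ be a real space of test functions and $\xi$ a real linear functional on it. We define, with values in $[0,\infty]$,
\be \label{var}
q_{E,t}[\xi]:=\sup_{0\neq f\in E+iE}\frac{|\xi(f)|^2}{(f,f)_t}\,,\qquad k_E[\xi]:=\frac12\int_0^1q_{E,t}[\xi]\,\dd t\,.
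\ee
We write $q_{\gamma,t}$ and $k_\gamma$ when $E=\Test_\gamma$. For a profile, the Cauchy--Schwarz inequality and \eqref{kfull2} give
\be \label{kbound}
0\leq k_E[\xi]\leq k[\xi]\,.
\ee
A profile is therefore a bounded functional for $(\cdot,\cdot)_t$ for almost every $t$, and hence for all $0<t<1$.

To relate \eqref{var} to modular theory, set $v_f=\Pi(f)\Om_U$. The closure of $\A_\gamma\Om_U$ is the Fock space over the closed span of the $v_f$ with $f\in\Test_\gamma$. On it, the modular operator of $(\A_\gamma,\Om_U)$ is the second quantization of a one-particle operator $\delta_\gamma$, defined by the polar decomposition $j_\gamma\delta_\gamma^{1/2}$ of the closure of $v_f\mapsto v_{\bar f}$ \cite{EO}. Thus the $v_f$ with $f\in\Test_\gamma+i\Test_\gamma$ are a form core for $\delta_\gamma$, and
\be \label{formdelta}
(f,g)_t=\big\langle v_f,\big(t+(1-t)\delta_\gamma\big)v_g\big\rangle
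\ee
in the sense of forms. The resolvent of $\delta_\gamma$ follows at once,
\be \label{resolvent}
\big\langle v_g,\big(t+(1-t)\delta_\gamma\big)^{-1}v_g\big\rangle=\sup_{0\neq f\in\Test_\gamma+i\Test_\gamma}\frac{|(g,f)_1|^2}{(f,f)_t}\,,\qquad0<t<1\,.
\ee

Consider now the coherent vector $e^{i\Pi(g)}\Om_U$ with $g\in\Test_\gamma$. Its modular energy is $-\langle v_g,\ln\delta_\gamma\,v_g\rangle$. By \eqref{ccr} its mean momentum is $\xi=-\frac12\p_ug$, and $|\xi(f)|=|(g,f)_1-(g,f)_0|=|\langle v_g,(1-\delta_\gamma)v_f\rangle|$. From \eqref{formdelta} and the spectral theorem,
\be
q_{\gamma,t}[\xi]=\Big\langle v_g,\frac{(1-\delta_\gamma)^2}{t+(1-t)\delta_\gamma}\,v_g\Big\rangle\,,\qquad k_\gamma[\xi]=\frac12\big\langle v_g,(\delta_\gamma-1)\ln\delta_\gamma\,v_g\big\rangle\,.
\ee
Because $g$ is real, $\delta_\gamma^{1/2}v_g=j_\gamma v_g$. Together with $j_\gamma\delta_\gamma j_\gamma=\delta_\gamma^{-1}$, this implies $\langle v_g,\delta_\gamma\ln\delta_\gamma\,v_g\rangle=-\langle v_g,\ln\delta_\gamma\,v_g\rangle$. We conclude that
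\be \label{kismod}
-\big\langle v_g,\ln\delta_\gamma\,v_g\big\rangle=k_\gamma\big[-\tfrac12\p_ug\big]\,.
\ee
Hence $k_\gamma$ is the quadratic form of the modular Hamiltonian. It remains defined for profiles which straddle the cut, and Section \ref{sec:GSL} will show that it is then the correct one-sided modular energy.

\subsection{Solution for the Schwarzschild black hole}
\label{subsec:WH}

For a constant cut of a Schwarzschild black hole, the sectors $(l,m)$ are orthogonal for every $(\cdot,\cdot)_t$. The suprema \eqref{var} and \eqref{resolvent} are then sums over sectors. We work in one of them, where $w_t$ is a scalar function, and we look for a factorization $w_t=|h_t|^2$ with $h_t$ analytic in the upper half-plane.

We first set $\nu=0$ and parametrize $t\in(0,1)$ by
\be \label{sigma}
t=\frac1{1+e^{-2\pi\sigma}}\,,\qquad\dd t=\frac{\pi\,\dd\sigma}{2\cosh^2\pi\sigma}\,,\qquad\sigma\in\R\,.
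\ee
With the principal branch, the function
\be \label{h0}
h_t^0(\om)=\frac{(-i\om)^{\frac12+i\sigma}}{\sqrt{2\cosh\pi\sigma}}
\ee
has squared modulus $t\om$ for $\om>0$ and $(1-t)|\om|$ for $\om<0$. Restoring the Hawking radiation, we have
\be \label{Bt}
w_t=|h_t^0|^2(1+B_t)\,,\qquad B_t(\om)=\frac{\nu(\om)}t\,,\quad B_t(-\om)=\frac{\bar\nu(\om)}{1-t}\quad(\om>0)\,.
\ee
The required factor is therefore
\be \label{ht}
h_t(\om)=h_t^0(\om)\,\exp\bigg(\frac1{2\pi i}\int_\R\frac{\ln\big(1+B_t(y)\big)}{y-\om-i0}\,\dd y\bigg).
\ee
Indeed, $\ln(1+B_t)$ is bounded and integrable by \eqref{grey}, and the real part of the exponent is half of its Poisson integral. This also shows that the exponential and its inverse are bounded and analytic in the upper half-plane.

We claim that the functions $h_tf$, with $f$ a complex test function supported in $(a,\infty)$, form a dense subspace of $L^2(a,\infty)$. By translation invariance we may take $a=0$. Since $|h_t(z)|\leq C_t|z|^{1/2}$ in the upper half-plane, the Paley--Wiener theorem gives $h_tf\in L^2(0,\infty)$. The map $f\mapsto h_tf$ is continuous from the Sobolev space $H_0^1(0,\infty)$ to $L^2$. The closure of our subspace thus contains $h_tf_0$ and its right translates, where $f_0=ue^{-u}$ for $u>0$ and $f_0=0$ otherwise. The Fourier transform of $h_tf_0$ is the outer function $(-i\om)^{1/2}(1-i\om)^{-2}$ times a bounded analytic function with bounded inverse, so it is outer. By the Beurling--Lax theorem \cite{Lax}, the right translates of an element of $L^2(0,\infty)$ with outer Fourier transform span a dense subspace of $L^2(0,\infty)$. This proves the claim.

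Given a profile $\xi$, define the filtered profile
\be \label{Xi}
\Xi_t(u):=\int_\R\frac{\dd\om}{2\pi}\,e^{-i\om u}\,\frac{\hat\xi(\om)}{\overline{h_t(\om)}}\,,
\ee
which is square integrable by \eqref{kfull2}. Plancherel's theorem gives $\xi(f)=\langle\Xi_t,h_tf\rangle_{L^2}$ and $(f,f)_t=\frac12\|h_tf\|^2_{L^2}$. By the claim, the supremum in \eqref{var} equals
\be \label{qexact}
q_{a,t}[\xi]=2\int_a^\infty|\Xi_t(u)|^2\,\dd u\,.
\ee
The same argument evaluates \eqref{resolvent}, since $(g,f)_1=\frac12\langle\bar h_t^{-1}w_1g,h_tf\rangle_{L^2}$. Restoring the labels $(l,m)$, we have proven the following.

\begin{theorem}\label{thm:mod}
For a Schwarzschild black hole, the modular operator of the Unruh vacuum on $\A_a$ is the second quantization of the operator $\delta_a$ with resolvent
\be
\big\langle v_g,\big(t+(1-t)\delta_a\big)^{-1}v_g\big\rangle=\frac12\sum_{lm}\int_a^\infty\big|\big(\bar h_{t,l}^{\,-1}w_{1,l}\,g_{lm}\big)(u)\big|^2\,\dd u\,,
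\ee
for $0<t<1$ and $g\in\Test_a+i\Test_a$. The modular energy of a profile $\xi$ is
\be \label{kexact}
k_a[\xi]=\int_a^\infty\Q_\xi(u)\,\dd u\,,\qquad\Q_\xi(u):=\sum_{lm}\int_0^1|\Xi_{t,lm}(u)|^2\,\dd t\,,
\ee
and it increases to $k[\xi]$ as $a\to-\infty$.
\end{theorem}

The last statement is \eqref{kfull2}. Equation \eqref{kexact} is the precise meaning of \eqref{Kintro}, in which $\Pi_t=\bar h_t^{-1}\Pi$ and the normal ordering refers to $\om_U$. By \eqref{qexact}, $\Xi_t$ vanishes above any cut above which $\xi$ vanishes. The filter therefore only looks to the future, as it must if $K_a$ is to be built from observables of $\D_a$.

\subsection{Comparison with the Minkowski and Hartle--Hawking states}

The derivation of \eqref{qexact} also applies to the Minkowski vacuum, for which $\nu=0$. Take $\xi$ smooth with compact support.\footnote{We may modify $\xi$ below the cut so that $\int\xi\,\dd u=0$. This makes $\Xi_t^0$ square integrable and changes nothing above the cut.} The filter $1/\bar h_t^0$ is a fractional integral,
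\be \label{Xi0}
\Xi_t^0(u)=\frac{\sqrt{2\cosh\pi\sigma}}{\Gamma_{\rm E}(\frac12-i\sigma)}\int_0^\infty y^{-\frac12-i\sigma}\,\xi(u+y)\,\dd y\,,
\ee
where $\Gamma_{\rm E}$ is Euler's function and $|\Gamma_{\rm E}(\frac12-i\sigma)|^2=\pi/\cosh\pi\sigma$. Using \eqref{sigma} and the Plancherel theorem for the Mellin transform, we find $\int_0^1|\Xi_t^0(u)|^2\dd t=2\pi\int_u^\infty\xi^2\,\dd u'$. One more integration gives the boost energy,
\be \label{kM}
k_a^{\rm M}[\xi]=2\pi\int_{\D_a}(u-a)\,\xi^2\,\dd u\,\dd^2x\,.
\ee
The Hartle--Hawking two-point function, for which $\Gamma_{\om lm}=1$, is the Minkowski one in the coordinate $U=e^{\kappa u}$. Changing variables in \eqref{var} and \eqref{kM}, we obtain
\be \label{kH}
k_a^{\rm H}[\xi]=\beta_H\int_{\D_a}\big(1-e^{-\kappa(u-a)}\big)\,\xi^2\,\dd u\,\dd^2x\,.
\ee
Both expressions agree with the known ones \cite{Wall,BY,BCD,RBV1}. Equation \eqref{kH} extends by continuity to square integrable $\xi$. This covers all Schwarzschild profiles, because $k[\xi]\geq\beta_H\|\xi\|_{L^2}^2$.

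The inner products \eqref{inner} increase with $\nu$, so that \eqref{var} decreases with it. From $0\leq\Gamma_{\om lm}\leq1$ we deduce
\be \label{sandwich}
k_a^{\rm H}[\xi]\leq k_a[\xi]\leq k_a^{\rm M}[\xi]\,.
\ee

\section{Dual Generalized Second Law}
\label{sec:GSL}

In this Section we pass from classical profiles to quantum states. The algebra $\A_\gamma$ has no density matrices, so we first construct the entropy. This step is valid for any cut and in either background.

\subsection{The renormalized von Neumann entropy}

\begin{definition}
A normal state $\psi$ on $\A$ is \emph{admissible} if the $\Pi(f)$ have finite second moments and if, for all real test functions $f$,
\be \label{adm}
\psi\big(\Pi(f)^2\big)-\om_U\big(\Pi(f)^2\big)=\int c(\dd\alpha)\,\xi_\alpha(f)^2\,,\qquad\int|c|(\dd\alpha)\,k[\xi_\alpha]<\infty\,,
\ee
for some signed measure $c$ and measurable family of profiles $\xi_\alpha$. Its modular energy is
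\be \label{Kpsi}
\langle K_\gamma\rangle_\psi:=\int c(\dd\alpha)\,k_\gamma[\xi_\alpha]\,.
\ee
\end{definition}

This is a trace class condition on the excess two-point function. It places no restriction on the higher correlation functions, and $c$ may take both signs.

Admissible states of finite relative entropy are norm dense among normal states. To see this, let $\Pi'(g)$ be the image of $\Pi(g)$ under the modular conjugation of $\A$. Every normal state is a vector state, and the vectors $A'\Om_U$, with $A'=\sum_iz_ie^{i\Pi'(g_i)}$ a finite sum, are dense. Once normalized, they define states $\psi\leq\|A'\|^2\om_U$, whose relative entropy is at most $\ln\|A'\|^2$. By Wick's theorem, their excess two-point function is a finite real combination of the squares of the functionals $\xi(f)=\langle\Om_U,\Pi(f)\Pi'(g)\Om_U\rangle$ with $g=g_i-g_j$. In the Araki--Woods representation \cite{AW} one has $\hat\xi=\frac12(w_0w_1)^{1/2}\hat g$. Since $\nu_{\om lm}\ve_{\om lm}\leq1$, it follows that $k[\xi]\leq(g,g)_1<\infty$.

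\subsubsection*{Finitely many modes}

Let $E\subset\Test_\gamma$ be a finite dimensional subspace on which the commutator \eqref{ccr} is nondegenerate. It generates a type I factor, on which $\psi$ and $\om_U$ have density matrices $\rho^\psi_E$ and $\rho^U_E$. By Williamson's normal form there is a basis $(e_i,\bar e_i)$ of $E+iE$ such that the $b_i=\Pi(e_i)$ are canonical annihilation operators, with $\om_U(b_i^\dagger b_j)=\nu_i\delta_{ij}$ and $\om_U(b_ib_j)=0$. The $\nu_i$ are positive because $w_1>0$. Hence
\be
\rho_E^U\propto\exp\Big(-\sum_i\ve_i\,b_i^\dagger b_i\Big)\,,\qquad\ve_i=\ln(1+\nu_i^{-1})\,.
\ee
This basis is orthogonal for every $(\cdot,\cdot)_t$, with $(e_i,e_i)_t=\nu_i+1-t$ and $(\bar e_i,\bar e_i)_t=\nu_i+t$. Consequently
\be
k_E[\xi]=\frac12\sum_i|\xi(e_i)|^2\int_0^1\Big(\frac1{\nu_i+1-t}+\frac1{\nu_i+t}\Big)\dd t=\sum_i\ve_i\,|\xi(e_i)|^2\,.
\ee
Up to a constant, $b_i^\dagger b_i$ equals $\Pi({\rm Re}\,e_i)^2+\Pi({\rm Im}\,e_i)^2$, so that \eqref{adm} gives $\psi(b_i^\dagger b_i)-\nu_i=\int c(\dd\alpha)|\xi_\alpha(e_i)|^2$. The mean occupation numbers are finite, and therefore so is the von Neumann entropy $S(\rho_E^\psi)$. We obtain
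\be \label{finite}
S(\rho_E^\psi)-S(\rho_E^U)=\int c(\dd\alpha)\,k_E[\xi_\alpha]-S\big(\rho_E^\psi\,\|\,\rho_E^U\big)\,.
\ee

\subsubsection*{Removing the regulator}

A \emph{regulator} is an increasing sequence $E_N$ of such subspaces, whose union is dense in $\Test_\gamma$ for $(\cdot,\cdot)_{1/2}$. Regulators exist: the form \eqref{ccr} is nondegenerate on $\Test_\gamma$, so that every finite dimensional subspace is contained in a nondegenerate one.

A profile is bounded for each of the equivalent norms $(\cdot,\cdot)_t$ with $0<t<1$. Thus $q_{E_N,t}[\xi]$ increases to $q_{\gamma,t}[\xi]$, and $k_{E_N}[\xi]$ increases to $k_\gamma[\xi]$ by monotone convergence. By \eqref{kbound} and dominated convergence, the first term on the right of \eqref{finite} tends to $\langle K_\gamma\rangle_\psi$. This also shows that \eqref{Kpsi} does not depend on the decomposition chosen in \eqref{adm}.

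The Weyl operators are strongly continuous for $(\cdot,\cdot)_{1/2}$, so the algebras of the $E_N$ generate $\A_\gamma$. Along an increasing sequence of subalgebras, the relative entropy of two normal states increases to Araki's relative entropy on the algebra that they generate \cite{Araki,OP}. The last term of \eqref{finite} therefore converges as well, which establishes the following.

\begin{theorem}\label{thm:entropy}
For every admissible state and every cut, the limit
\be
S_\psi(\gamma):=\lim_{N\to\infty}\big[S(\rho^\psi_{E_N})-S(\rho^U_{E_N})\big]
\ee
exists in $[-\infty,\infty)$ and does not depend on the regulator. It satisfies
\be \label{KminusS}
S_{\A_\gamma}(\psi\|\om_U)=\langle K_\gamma\rangle_\psi-S_\psi(\gamma)\,.
\ee
\end{theorem}

For the coherent state obtained by shifting $\Pi$ by a profile $\xi$, the matrices $\rho^\psi_E$ and $\rho^U_E$ are unitarily equivalent. Then $S_\psi=0$, and the relative entropy is exactly $k_\gamma[\xi]$.

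\subsection{The exact law for the Schwarzschild black hole}

From now on all quantities are excesses over their values in the Unruh vacuum,\footnote{In \cite{RBV2} the constant fluxes of the Unruh vacuum are included in each term of \eqref{RVlaw}. They cancel in the sum, because the entropy flux of the vacuum is fixed there by the Clausius relation.} and $\Delta$ denotes the value at $u_2$ minus the value at $u_1<u_2$. By Theorem \ref{thm:mod}, the modular energy of an admissible state has the integrable flux
\be
\Q_\psi(u):=\int c(\dd\alpha)\,\Q_{\xi_\alpha}(u)\,,\qquad\Delta\langle K\rangle_\psi=-\int_{u_1}^{u_2}\Q_\psi\,\dd u\,.
\ee
To make the Bondi mass appear, note that the excess of $\langle T_{uu}\rangle$ is $\int c(\dd\alpha)\,\xi_\alpha^2$. The semiclassical mass loss formula $\dd M/\dd u=-\int_{S^2}\langle T_{uu}\rangle$ determines the excess mass $M(u)$, which we normalize by $M(+\infty)=0$. An integration by parts in \eqref{kH} gives
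\be \label{Mbar}
T_H\int c(\dd\alpha)\,k_a^{\rm H}[\xi_\alpha]=\kappa\int_a^\infty e^{-\kappa(u-a)}M(u)\,\dd u=:\bar M(a)\,,
\ee
which is the Bondi mass averaged over one thermal time. The remainder
\be \label{work}
\mathcal W(a):=T_H\int c(\dd\alpha)\,\big(k_a-k_a^{\rm H}\big)[\xi_\alpha]
\ee
is known explicitly from \eqref{kexact} and \eqref{kH}. It is due entirely to the potential barrier, and by \eqref{sandwich} it is nonnegative when $c\geq0$. Setting $n_{\om lm}=\int c(\dd\alpha)\,n_{\om lm}[\xi_\alpha]$, dominated convergence gives
\be
\lim_{a\to-\infty}\mathcal W(a)=-\sum_{lm}\int_0^\infty\mu_{\om lm}\,n_{\om lm}\,\dd\om\,,\qquad\lim_{a\to+\infty}\mathcal W(a)=0\,.
\ee
Thus $\mathcal W$ is the version, at a finite cut, of the chemical work of \cite{ARB24,RBV2}. We finally combine \eqref{KminusS} with the monotonicity of the relative entropy \cite{Araki,OP} under the inclusion $\A_{u_2}\subset\A_{u_1}$.

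\begin{theorem}\label{thm:GSL}
Let $\psi$ be an admissible state of finite relative entropy on $\A_{u_1}$, in a Schwarzschild background. For every $u_2>u_1$,
\be \label{Clausius}
\Delta S_\psi+\int_{u_1}^{u_2}\Q_\psi\,\dd u=S_c\,,\qquad S_c:=S_{\A_{u_1}}(\psi\|\om_U)-S_{\A_{u_2}}(\psi\|\om_U)\geq0\,.
\ee
Equivalently,
\be \label{exactGSL}
\Delta\bar M+\Delta\mathcal W-T_H\Delta S_\psi=-T_HS_c\leq0\,.
\ee
\end{theorem}

Equation \eqref{Clausius} is a Clausius relation, with outgoing heat flux $T_H\Q_\psi$ and entropy production $S_c$. It holds for arbitrarily close cuts and arbitrarily fast variations of the flux. For a coherent state, the rate of entropy production is the sum of squares $\Q_\xi(u)$.

\section{Relation with the grand potential}
\label{sec:grand}

In this Section we compare \eqref{exactGSL} with \eqref{RVlaw} for a Schwarzschild black hole. We first show that the proposal of \cite{RBV2} cannot be exact, and then identify a regime in which \eqref{RVlaw} is accurate.

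\subsection{The effective modular Hamiltonian}

The modular Hamiltonian proposed in Sections 5.1 and 5.2 of \cite{RBV2} is
\be \label{Keff}
K_a^{\rm eff}=\beta_H\sum_{lm}\int_0^\infty(\om-\mu_{\om lm})\,n^{(a)}_{\om lm}\,\dd\om\,,
\ee
where $n^{(a)}_{\om lm}$ is the excess density of quanta of frequency $\om$ with respect to the time $\bar u=\kappa^{-1}\ln(U-U_a)$, with $U=e^{\kappa u}$ and $U_a=e^{\kappa a}$. The term proportional to $\om$ is the Hartle--Hawking modular Hamiltonian. The quantity $\Delta n_{\om lm}$ in \eqref{RVlaw} is the variation of $\langle n_{\om lm}^{(a)}\rangle$ between the two cuts.

We set $\kappa=1$ in this subsection, fix $(l,m)$, and take a coherent state whose mean field $\varphi$ is smooth with compact support in $u>a$. Let $\chi(\bar u)$ be this field as a function of $\bar u$. Every real $\chi\in C_c^\infty(\R)$ arises in this way. We have
\be
\langle K_a^{\rm eff}\rangle=\langle\chi,\mathsf m\chi\rangle_{L^2}\,,\qquad\mathsf m(\om):=|\om|\,\ve_{|\om|lm}\,.
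\ee
By \eqref{grey}, the multiplier $\mathsf m$ is even, continuous and polynomially bounded. It vanishes at zero, and $\mathsf m(\om)/|\om|\to\infty$ there. Moving the cut at fixed $\varphi$ gives $\p\chi/\p U_a=L\chi$, with $L=e^{-\bar u}\p_{\bar u}$. Hence
\be
\frac{\p\langle K_a^{\rm eff}\rangle}{\p U_a}=\mathsf b(\chi,\chi)\,,\qquad\mathsf b(\chi_1,\chi_2):=\langle\chi_1,\mathsf mL\chi_2\rangle+\langle\chi_2,\mathsf mL\chi_1\rangle\,.
\ee

Suppose that $\mathsf b(\chi,\chi)\leq0$ for all $\chi$. Choose a nonzero $\chi_1\geq0$, and put $\chi_2=L\chi_1$ and $\chi_2^z=\chi_2(\cdot-z)$. Since $L\chi_2^z=e^{-z}(L\chi_2)^z$, we have $\mathsf b(\chi_2^z,\chi_2^z)=e^{-z}\,\mathsf b(\chi_2,\chi_2)$. The Cauchy--Schwarz inequality for the semidefinite form $\mathsf b$ then gives $\mathsf b(\chi_1,\chi_2^z)=O(e^{-z/2})$ as $z\to+\infty$. The first term of $\mathsf b(\chi_1,\chi_2^z)$ is $O(e^{-z})$, so the second one satisfies
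\be
\int_\R\frac{\dd\om}{2\pi}\,\mathsf m(\om)\,|\hat\chi_2(\om)|^2\cos\om z=O\big(e^{-|z|/2}\big)\,,
\ee
where we used that the left-hand side is even in $z$. By Fourier inversion, $\mathsf m|\hat\chi_2|^2$ is smooth. But $\hat\chi_2(0)=\int e^{-\bar u}\chi_1\,\dd\bar u>0$, so $\mathsf m$ would be smooth near zero, which it is not.

There is therefore a pulse for which $\langle K_a^{\rm eff}\rangle$ strictly increases between $u_1=a$ and a slightly later cut $u_2$, still below the support of $\varphi$. The state is created by a unitary of $\A_{u_2}$, so its entropy vanishes at both cuts. No excess energy flows between them, so $\Delta M=0$. The Hartle--Hawking part \eqref{kH} decreases, so the chemical part $-\int\mu_{\om lm}\langle n^{(a)}_{\om lm}\rangle\dd\om$ strictly increases. All these signs are unchanged when $\varphi$ is multiplied by a nonzero constant.

\begin{theorem}\label{thm:counter}
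In every sector $(l,m)$ there are smooth coherent states of arbitrarily small amplitude, and cuts $u_1<u_2$, for which $\Delta S_\psi-\Delta\langle K^{\rm eff}\rangle_\psi<0$. They violate \eqref{RVlaw} when $\Delta n_{\om lm}$ is defined by the number operators of \eqref{Keff}. In particular, \eqref{Keff} is not the modular Hamiltonian of the Unruh vacuum.
\end{theorem}

At small amplitude the total flux is dominated by the constant Hawking flux. These states thus satisfy the condition $\kappa^{-1}|\p_u\langle T_{uu}\rangle|\ll\langle T_{uu}\rangle$ imposed on the total flux in \cite{RBV1,RBV2}.

\subsection{Characteristic time scales}

Theorem \ref{thm:mod} shows that $k_a[\xi]$ tends to $k[\xi]$ as the cut recedes from the pulse. In the Hartle--Hawking state this happens exponentially fast, on the scale $\kappa^{-1}$ which \cite{RBV2} identifies with the correlation time of the reservoir. The Unruh vacuum behaves differently, because its low frequency modes are almost empty. In Appendix \ref{app:tail} we prove the following.

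\begin{theorem}\label{thm:tail}
Let $\xi=\p_u\varphi(u)\,Y_{lm}(x)$, with $\varphi$ real, smooth and of compact support. Then
\be \label{tail}
\lim_{\tau\to\infty}\ \frac{\tau^2}{\ln^3(\kappa\tau)}\,\big(k[\xi]-k_{-\tau}[\xi]\big)=\frac{(2l+1)^3}{24\pi^3}\Big(\int_\R\varphi\,\dd u\Big)^2\,.
\ee
\end{theorem}

The coefficient does not depend on the mass of the black hole. It has a simple interpretation, which is not used in the proof. The bounds \eqref{kbound} and \eqref{sandwich} suggest that a quantum of frequency $\om$ arriving a time $\tau$ after the cut costs a modular energy $\min(2\pi\om\tau,\ve_{\om lm})$. The deficit then comes from very low frequencies, where $\ve_{\om lm}\simeq\ve:=(2l+1)\ln\kappa\tau$. The integral $\int_0^{\ve/2\pi\tau}(\ve-2\pi\om\tau)\,\om\,\hat\varphi(0)^2\,\dd\om/\pi$ indeed reproduces \eqref{tail}. Table \ref{table} compares the three reference states.

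\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|l|l|}
\hline
\emph{Reference state} & \emph{Modular energy in one sector} & \emph{Limit $a=-\tau\to-\infty$} & \emph{Deficit}\\ \hline
Minkowski & $2\pi\int_a^\infty(u-a)\,\xi^2\,\dd u$ & infinite & --\\
Hartle--Hawking & $\beta_H\int_a^\infty(1-e^{-\kappa(u-a)})\,\xi^2\,\dd u$ & $\beta_H\int\om\,n_\om\,\dd\om$ & $e^{-\kappa\tau}$\\
Unruh & $\int_a^\infty\dd u\int_0^1\dd t\,|\Xi_t|^2$ & $\beta_H\int(\om-\mu_\om)\,n_\om\,\dd\om$ & $\tau^{-2}\ln^3\kappa\tau$\\ \hline
\end{tabular}
\caption{\emph{The modular energy of a pulse with $\int\varphi\,\dd u\neq0$ above the cut $u=a$, and the rate at which it approaches its limit.}}
\label{table}
\end{table}

\subsection{Streams of wave packets}
\label{subsec:streams}

Frequency and arrival time cannot both be sharp, so any definition of $\Delta n_{\om lm}$ between finite cuts involves a choice. We count wave packets. Fix finitely many profiles $\xi_j$, and let $\xi_j^s=\xi_j(\cdot-s)$ be their translates in retarded time.

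\begin{definition}
An admissible state is a \emph{stream} of intensity at most $\varrho$ if its excess two-point function \eqref{adm} is
\be
\sum_j\int r_j(\dd s)\,\xi_j^s(f)^2\,,
\ee
where the $r_j$ are finite signed measures with $|r_j|(I)\leq\varrho$ on every interval $I$ of length $\kappa^{-1}$. We then set
\be \label{count}
N_j:=r_j\big((u_1,u_2]\big)\,,\qquad\Delta n_{\om lm}:=-\sum_jN_j\,n_{\om lm}[\xi_j]\,.
\ee
\end{definition}

An example is the non-Gaussian state obtained by adding coherent packets $\pm\xi_j$, with independent and equally likely signs, at the times of a Poisson process of intensity $r_j\geq0$. A stream may last arbitrarily long, and the cuts may pass through it.

Let $\mathsf f\in L^1(\R)$ be the flux of some quantity carried by the packet $\xi_j$. By Fubini's theorem, the amount carried by the stream between the cuts is $\int\mathsf f(y)\,r_j((u_1-y,u_2-y])\,\dd y$. The interval $(u_1-y,u_2-y]$ differs from $(u_1,u_2]$ by two intervals of length $\min(|y|,u_2-u_1)$. Therefore
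\be \label{edge}
\bigg|\int r_j(\dd s)\int_{u_1}^{u_2}\mathsf f(u-s)\,\dd u-N_j\int_\R\mathsf f\,\dd y\bigg|\leq2\varrho\int_\R|\mathsf f(y)|\,\big(1+\kappa\min(|y|,u_2-u_1)\big)\,\dd y\,.
\ee
Assume that $\xi_j=\p_u\varphi_j$, where $\varphi_j$ is smooth, has compact support and contains finitely many harmonics. We apply \eqref{edge} to the energy flux $\int_{S^2}\xi_j^2$, which has compact support, and to the heat flux $T_H\Q_{\xi_j}$. The latter vanishes after the packet, its integral is $T_Hk[\xi_j]$, and Theorem \ref{thm:tail} gives
\be
\int_{-\infty}^0|y|\,\Q_{\xi_j}(y)\,\dd y=\int_0^\infty\big(k[\xi_j]-k_{-\tau}[\xi_j]\big)\,\dd\tau<\infty\,.
\ee
In both cases the right-hand side of \eqref{edge} is bounded independently of the cuts. Inserting \eqref{eps} and \eqref{kfull} in \eqref{Clausius}, we arrive at the following form of the grand potential law.

\begin{theorem}\label{thm:stream}
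For such packets there is a constant $C$, depending only on them and on $\kappa$, with the following property. For every stream of finite relative entropy and intensity at most $\varrho$, and for all $u_1<u_2$,
\be
\bigg|\Delta M-\sum_{lm}\int_0^\infty\mu_{\om lm}\,\Delta n_{\om lm}\,\dd\om-T_H\Delta S_\psi+T_HS_c\bigg|\leq C\varrho\,.
\ee
In particular, the left-hand side of \eqref{RVlaw}, with $\Delta n_{\om lm}$ given by \eqref{count}, is at most $C\varrho$.
\end{theorem}

For a steady stream, $\Delta M$ and $\Delta n_{\om lm}$ grow linearly with $u_2-u_1$, while the error stays bounded. The chemical potentials of \cite{ARB24,RBV2} thus give the correct extensive part of the entropy production.

\section{The Kerr black hole}
\label{sec:Kerr}

For a rotating black hole the harmonics $Y_{\om lm}$ depend on the frequency, so the restriction to $u>a$ couples different values of $l$. A non-spherical cut has the same effect in either background. Subsection \ref{subsec:var} and Theorem \ref{thm:entropy} already cover these cases, and it remains to replace the scalar factorization \eqref{ht}.

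\subsection{The modular Hamiltonian for an arbitrary cut}

The vacuum filter \eqref{h0} acts separately on each generator of $\scri$, and $\D_\gamma$ is a union of products $(a,\infty)\times O$ with $O\subset S^2$ open. By the claim of subsection \ref{subsec:WH} with $\nu=0$, the functions $g=h_t^0f$ with $f\in\Test_\gamma+i\Test_\gamma$ form a dense subspace of $L^2(\D_\gamma)$. From \eqref{Bt}, where $B_t$ is now operator valued, we have $(f,f)_t=\frac12\langle g,(1+B_t)g\rangle$.

Let $P_\gamma$ be the projection onto $L^2(\D_\gamma)$, and let $B_{t,\gamma}\geq0$ be the operator on this space defined by the closure of the form $\langle g,B_tg\rangle$ on the above subspace. It is simply $P_\gamma B_tP_\gamma$ when the occupation numbers are bounded. For a profile with finitely many particles, $\Xi_t^0=\xi/\bar h_t^0$ is square integrable and $\xi(f)=\langle P_\gamma\Xi_t^0,g\rangle$. Taking the supremum in \eqref{var} yields
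\be \label{kKerr}
k_\gamma[\xi]=\int_0^1\dd t\;\big\langle P_\gamma\Xi_t^0,\,(1+B_{t,\gamma})^{-1}P_\gamma\Xi_t^0\big\rangle\,.
\ee
This is less explicit than \eqref{kexact}, since a Wiener--Hopf operator remains to be inverted.

\subsection{The second law with angular momentum}

We now show that a heat flux still exists and that its integral is given by the grand potential. Fix $0<t<1$. Let $\mathscr H_t$ be the Hilbert space of all measurable $\hat f$ for which \eqref{inner} is finite, and let $\mathscr H_t(a)$ be the closed complex span of $\Test_{\gamma+a}$ in it. These subspaces decrease with $a$. Time translations act as a strongly continuous unitary group and shift the label $a$.

The intersection of the $\mathscr H_t(a)$ is trivial. Indeed, $w_t\geq|h_t^0|^2$, so $f\mapsto h_t^0f$ is a bounded injection of $\mathscr H_t$ into $L^2(\scri)$, and it sends $\mathscr H_t(a)$ into $L^2(\D_{\gamma+a})$. Their union is dense. Indeed, if $f\in\mathscr H_t$, then $(1+\om^2)^{-1}\|w_t\hat f\|$ is integrable by \eqref{tempered} and the Cauchy--Schwarz inequality. If $f$ is orthogonal to all test functions, the tempered distribution $w_t\hat f$ has a vanishing Fourier transform, and so $f=0$.

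These are the hypotheses of the translation representation theorem of Lax and Phillips \cite[Chapter II]{LP}. It provides a Hilbert space $\mathscr N_t$ and a unitary $V_t:\mathscr H_t\to L^2(\R;\mathscr N_t)$ which intertwines the translations and maps $\mathscr H_t(a)$ onto $L^2((a,\infty);\mathscr N_t)$. A profile can be written as $\xi(f)=(G_t,f)_t$ with $\hat G_t=2w_t^{-1}\hat\xi$, and $q_{\gamma+a,t}[\xi]$ is the squared norm of the projection of $G_t$ onto $\mathscr H_t(a)$. Hence
\be
q_{\gamma+a,t}[\xi]=\int_a^\infty\|(V_tG_t)(s)\|^2\,\dd s\,,\qquad\frac12\int_0^1(G_t,G_t)_t\,\dd t=k[\xi]\,,
\ee
the second equality being \eqref{kfull2}. After integration over $t$, the function $a\mapsto k_{\gamma+a}[\xi]$ is absolutely continuous and decreases from $k[\xi]$ to zero. In other words,
\be \label{QKerr}
k_{\gamma+a}[\xi]=\int_a^\infty\Q^\gamma_\xi(s)\,\dd s\,,\qquad\Q_\xi^\gamma\geq0\,,\qquad T_H\int_\R\Q^\gamma_\xi\,\dd s=\sum_{lm}\int_0^\infty\big(\om-m\Om_H-\mu_{\om lm}\big)\,n_{\om lm}[\xi]\,\dd\om\,.
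\ee

Finally, take $\gamma=0$ and consider streams of profiles $\xi_j=\p_u\varphi_j$ such that $\xi_j$ and the azimuthal derivative of $\varphi_j$ are square integrable. The fluxes of energy, angular momentum and heat of each packet are then integrable, so \eqref{edge} applies to all three. By dominated convergence, its right-hand side is $\varrho$ times a function of $u_2-u_1$ which is $o(u_2-u_1)$. Together with \eqref{KminusS} and the monotonicity of the relative entropy, this proves our last result.

\begin{theorem}\label{thm:Kerr}
Consider a Schwarzschild black hole, or a Kerr black hole satisfying \eqref{lum}. For any two cuts $\gamma_1\leq\gamma_2$ and any admissible state of finite relative entropy on $\A_{\gamma_1}$,
\be
\Delta S_\psi-\Delta\langle K\rangle_\psi=S_{\A_{\gamma_1}}(\psi\|\om_U)-S_{\A_{\gamma_2}}(\psi\|\om_U)=:S_c\geq0\,,
\ee
where the modular energy is given by \eqref{Kpsi} and has the flux representation \eqref{QKerr}. For constant cuts and for the streams just described,
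\be
\bigg|\Delta M-\Om_H\Delta J-\sum_{lm}\int_0^\infty\mu_{\om lm}\,\Delta n_{\om lm}\,\dd\om-T_H\Delta S_\psi+T_HS_c\bigg|\leq\varrho\,\mathcal E(u_2-u_1)\,.
\ee
The function $\mathcal E$ depends only on the packets and on the black hole, and $\mathcal E(\tau)/\tau\to0$ as $\tau\to\infty$.
\end{theorem}

Superradiant modes require no separate treatment, since their occupation numbers \eqref{nu} are positive like all the others.

\section{Conclusion and outlooks}

We have derived the dual GSL in the Unruh vacuum directly from the algebra of observables above a cut of $\scri$. Stationarity is enough to give the modular Hamiltonian a flux representation, even though the state has no M\"obius symmetry. The flux is quadratic in a filtered field, and for a Schwarzschild black hole the filter is an explicit functional of the greybody factors. The grand potential of \cite{ARB24,RBV2} is the time integral of this flux. It describes streams of wave packets up to edge terms, whereas its extension \eqref{Keff} to a finite cut is not monotonic.

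Our results concern a free field on a fixed background, the mass being tracked through the semiclassical balance law. They do not address the slow change of $T_H$ during the evaporation. For Kerr we have assumed the finiteness of the luminosity, we have not found the filter in closed form, and we have only shown that the edge term is sublinear. A bounded edge term would follow from an operator valued version of Appendix \ref{app:tail}.

A natural next step is to treat the future horizon together with $\scri$. The Unruh vacuum correlates the radiation reflected into the black hole with the radiation transmitted to infinity, and a product reference state ignores these correlations. The variational formula \eqref{var} makes sense for the joint two-point function, and it may lead to a second law which keeps track of them.

\appendix

\section{The long time tail}
\label{app:tail}

In this Appendix we prove Theorem \ref{thm:tail}. We set $\beta_H=1$ and $p=2l+1$, and $C$ denotes constants which depend only on $l$ and $\varphi$. Since $w_{1-t}(\om)=w_t(-\om)$ and $\xi$ is real, we have $|\Xi_{1-t}|=|\Xi_t|$. Thus
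\be \label{deficit}
k[\xi]-k_{-\tau}[\xi]=2\int_0^{1/2}\dd t\int_{-\infty}^{-\tau}|\Xi_t(u)|^2\,\dd u\,.
\ee
For $t\leq\frac12$ we write $\Lambda=\ln(1/t)$ and $\om_t=t^{1/p}$. Note that $\Lambda\geq\ln2$ and $|\sigma|\leq\Lambda/2\pi$.

\subsubsection*{Estimates on the filter}

Let $F=\ln(1+B_t)$. By \eqref{grey}, $0\leq F(y)\leq\ln(1+\nu/t)$ and $|\vt^jF(y)|\leq C(1+|y|)^j\min(1,\nu/t)$ for $1\leq j\leq3$, where $\nu=\nu(|y|)$. Both $\ln(1+z)$ and $\min(1,z)$ are bounded by $Cz^{1/2p}$. Using \eqref{grey} again, we get
\be \label{Fbounds}
|\vt^jF(y)|\leq C\,|y/\om_t|^{1/2}\quad(0\leq j\leq3)\,,\qquad\int_\R|\vt^jF|\,\frac{\dd y}{|y|}\leq C\Lambda^j\quad(j=1,2)\,.
\ee
In the integral, the ranges $|y|<\om_t$, $\om_t<|y|<1$ and $|y|>1$ contribute at most $C$, $C\Lambda$ and $C\Lambda^j$ respectively.

Let $\mathcal CG(\om)=\frac1{2\pi i}\int G(y)(y-\om-i0)^{-1}\dd y$. We split this integral at $|y-\om|=|\om|/2$. On the inner part we subtract $G(\om)$ in the principal value. On the outer part we use $|y|\leq3|y-\om|$, or the identity $\frac1{y-\om}-\frac1y=\frac\om{y(y-\om)}$. This gives
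\begin{align}
|\mathcal CG(\om)|&\leq C\int_\R|G|\,\frac{\dd y}{|y|}+C\sup_{|y-\om|\leq|\om|/2}\big(|G|+|\vt G|\big)\,,\\
|\mathcal CG(\om)-\mathcal CG(0)|&\leq C\,|\om|^{1/2}\,\sup_y\,|y|^{-1/2}\big(|G|+|\vt G|\big)\,.
\end{align}
Integration by parts shows that $\vt^j\mathcal CF=\mathcal C\vt^jF$ and $(\mathcal C\vt^jF)(0)=0$ for $j=1,2$. The function $\lambda:=\mathcal CF-\mathcal CF(0)$ therefore has ${\rm Re}\,\lambda=F/2\geq0$ and satisfies
\be \label{lambda}
|\vt^j\lambda|\leq C\,|\om/\om_t|^{1/2}\quad(j=0,1,2)\,,\qquad|\vt^j\lambda|\leq C\Lambda^j(1+|\om|)^3\quad(j=1,2)\,.
\ee
The number $\mathcal CF(0)$ is imaginary. Dropping the corresponding constant phase, we have
\be \label{XiZ}
\hat\Xi_t=\hat Z_t\,\hat\varphi\,e^{-\bar\lambda}\,,\qquad\hat Z_t(\om):=\frac{-i\om}{\overline{h_t^0(\om)}}=-\sqrt{2\cosh\pi\sigma}\,(i\om)^{\frac12+i\sigma}\,,
\ee
with $|\hat Z_t|^2\leq|\om|/t$ and $|\vt^j\hat Z_t|\leq C\Lambda^j|\hat Z_t|$.

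We shall convert these bounds into decay in $u$ as follows. Let $X$ be a distribution whose Fourier transform is a polynomially bounded function, twice continuously differentiable away from zero. For any $\om_0>0$,
\be \label{cheb}
\int_{|u|>\tau}|X|^2\,\dd u\leq C\int_{|\om|<2\om_0}|\hat X|^2\,\dd\om+\frac C{\tau^4}\int_{|\om|>\om_0}\sum_{j=0}^2|\vt^j\hat X|^2\,\frac{\dd\om}{\om^4}\,.
\ee
To prove this, split $\hat X$ with a smooth cutoff at the scale $\om_0$. Apply Plancherel's theorem to the low frequency part, and to $u^2$ times the high frequency part, using $\p_\om^2=\om^{-2}(\vt^2-\vt)$.

We now fix $0<\eta<1$, take $\tau$ large, and split \eqref{deficit} at $t_1=\tau^{-p(1-\eta)}$.

\subsubsection*{The range $t_1\leq t\leq1/2$}

Here we compare $\Xi_t$ with $\hat\varphi(0)Z_t$. For $u<0$,
\be
Z_t(u)=-\frac{\sqrt{2\cosh\pi\sigma}}{\Gamma_{\rm E}(-\frac12-i\sigma)}\,|u|^{-\frac32-i\sigma}\,,\qquad|Z_t(u)|^2\,\dd t=\frac{\sigma^2+\frac14}{|u|^3}\,\dd\sigma\,.
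\ee
With $\sigma_1=\frac1{2\pi}\ln\frac{1-t_1}{t_1}=\frac{p(1-\eta)}{2\pi}\ln\tau+o(1)$, it follows that
\be \label{main}
2\int_{t_1}^{1/2}\dd t\int_{-\infty}^{-\tau}|Z_t|^2\,\dd u=\frac1{\tau^2}\Big(\frac{\sigma_1^3}3+\frac{\sigma_1}4\Big)=\Big(\frac{p^3(1-\eta)^3}{24\pi^3}+o(1)\Big)\frac{\ln^3\tau}{\tau^2}\,.
\ee
The difference $X_t=\Xi_t-\hat\varphi(0)Z_t$ has Fourier transform $\hat Z_tR$, with $R=\hat\varphi\,e^{-\bar\lambda}-\hat\varphi(0)$. Since $\hat\varphi$ is a Schwartz function, ${\rm Re}\,\lambda\geq0$ and $\om_t\leq1$, the bounds \eqref{lambda} give $|\vt^jR|\leq C\Lambda^j|\om/\om_t|^{1/2}$ for $j\leq2$. For the term $\hat\varphi\,(\vt\bar\lambda)^2$ we use each of the two bounds once. Hence $|\vt^j\hat X_t|^2\leq C\Lambda^4\om^2/(t\om_t)$, and \eqref{cheb} with $\om_0=1/\tau$ yields
\be
\int_{t_1}^{1/2}\dd t\int_{-\infty}^{-\tau}|X_t|^2\,\dd u\leq\frac C{\tau^3}\int_{t_1}^{1/2}\frac{\Lambda^4}{t\,\om_t}\,\dd t\leq C\,\frac{\ln^5\tau}{\tau^{2+\eta}}\,,
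\ee
because $\om_t\geq\tau^{\eta-1}$. By the triangle inequality in $L^2(\dd t\,\dd u)$, this range contributes to \eqref{deficit} the quantity \eqref{main} multiplied by $\hat\varphi(0)^2$, up to $o(\tau^{-2}\ln^3\tau)$.

\subsubsection*{The range $0<t<t_1$}

We have $|\hat Z_te^{-\bar\lambda}|^2=\om^2/w_t\leq|\om|/(\nu(|\om|)+t)$. The second bound of \eqref{lambda} and the rapid decay of $\hat\varphi$ then give
\be
|\vt^j\hat\Xi_t|^2\leq\frac{C\Lambda^{2j}\,|\om|}{\big(\nu(|\om|)+t\big)(1+|\om|)^4}\,,\qquad j\leq2\,.
\ee
We apply \eqref{cheb} with $\om_0=\ln\tau/\tau$ and set $I_i(\om)=\int_0^{t_1}\Lambda^i(\nu(\om)+t)^{-1}\dd t$. This gives
\be \label{small}
\int_0^{t_1}\dd t\int_{-\infty}^{-\tau}|\Xi_t|^2\,\dd u\leq C\int_0^{2\om_0}\om\,I_0\,\dd\om+\frac C{\tau^4}\int_{\om_0}^\infty\frac{I_4\,\dd\om}{\om^3(1+\om)^4}\,.
\ee
For $\om\leq1$, \eqref{grey} implies $I_0=\ln(1+t_1/\nu)\leq C\ln(2+\tau^{\eta-1}/\om)$. The first term of \eqref{small} is thus at most $C\om_0^2(1+\eta\ln\tau)$. For $\om_0\leq\om\leq1$ we have $\nu\geq\tau^{-p}/C$. Splitting $I_4$ at $t=\tau^{-p}$, we find
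\be
I_4\leq C\,(1+I_0)\ln^4\tau\leq C\,(1+\eta\ln\tau)\ln^4\tau\,.
\ee
For $\om\geq1$ we have $\nu\geq e^{-\om}/C$, and hence $I_4\leq C(1+\om)^5$. Altogether, \eqref{small} is bounded by
\be
C\,(1+\eta\ln\tau)\,\frac{\ln^2\tau}{\tau^2}\,,
\ee
with $C$ independent of $\eta$.

Adding the two ranges, the lower and upper limits of $\tau^2(k[\xi]-k_{-\tau}[\xi])/\ln^3\tau$ both lie within $C\eta$ of $p^3(1-\eta)^3\hat\varphi(0)^2/24\pi^3$. Letting $\eta\to0$ proves \eqref{tail}.

\end{document}
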